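\documentclass[prb,10pt,amsmath,amssymb,letterpaper,aps,twocolumn]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\providecommand{\rmi}{\text{i}}
\providecommand{\rmd}{\text{d}}
\providecommand{\expup}[1]{\text{e}^{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\def\vec#1{\mathbf{#1}}
\def\mat#1{\mathsf{#1}}

\begin{document}
\title{Statistics-driven first-order transition in the multicomponent anyonic Lieb-Liniger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study any number of anyon species on a ring with contact repulsion and a matrix of statistics parameters. For impenetrable anyons we find the complete spectrum. It has a single Dirac sea, and the extensive transition previously reported in this limit does not occur. At every finite coupling, with the usual anyonic contact condition extended to unlike species, we prove that a transition does occur. Species with equal self-statistics demix exactly when their mutual statistics exceeds it in magnitude. The transition is of first order, and we obtain its discontinuities exactly. The derivative of the energy in every direction at the phase boundary is the Lieb-Liniger contact times the convex envelope of a quadratic form.
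\end{abstract}

\maketitle

{\em Introduction---}
Particles on a line can be given fractional exchange statistics, and such anyons have now been realized with ultracold atoms.\cite{kwan,dhar} Their basic continuum model is the Lieb-Liniger gas\cite{LL} with anyonic exchange relations.\cite{kundu} For one species, the statistics twists the boundary conditions and renormalizes the contact coupling.\cite{kundu,BGO,PKA} The bulk energy remains smooth in the statistics parameter as long as this coupling is finite and repulsive.

Santos, Paraan, and Korepin\cite{SPK} introduced a version with several species and a matrix of statistics parameters. In the impenetrable limit they reported a quantum phase transition (QPT) between ground states with one and two Dirac seas, with an extensive change of energy. Later studies have treated correlations of impenetrable two-component anyons\cite{patu} and multicomponent lattice anyons,\cite{basak} with one exchange phase common to all species. More is known about Bose mixtures. They are ferromagnetic when all couplings are equal,\cite{EL,LGYE} and their demixing has been studied by mean-field, field-theoretic, and numerical methods.\cite{HoShenoy,CazalillaHo,kolezhuk,TSF,HZB} Rigorous energy expansions are available for dilute one-dimensional gases, including single-component anyons\cite{ARS1} and fermions with spin.\cite{ARS2}

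In this paper we show that the two-sea phase of Ref.~\onlinecite{SPK} does not exist, and we establish an extensive statistics-driven QPT at finite coupling in its place. We determine the location of the transition and the jump in the slope of the energy for every density, coupling strength, composition, and number of species. For two species we also determine the jump of an order parameter. That a symmetric binary Bose mixture should demix at equal couplings is expected from the work just cited. To our knowledge, the proof at arbitrary coupling, the general formula \eqref{main} for the singularity, and the resulting anyonic phase diagram are new.

We begin with a Bose mixture, to which the anyons will be mapped. We show that its low-energy states are locally ferromagnetic, and use this to compute the energy at the boundary of the demixed phase. We then define the anyon model and solve its impenetrable limit. Finally, we translate the bosonic results into a phase diagram in the space of statistics parameters.

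{\em Bosons---}
Consider $M$ species on a ring of length $L$, with
\begin{equation}\label{ham}
H=-\sum_{j=1}^N\partial_{z_j}^2+2\sum_{j<k}g_{\sigma_j\sigma_k}\delta(z_j-z_k).
\end{equation}
The matrix $\mat g$ is symmetric with entries $0<g_{\alpha\beta}<\infty$, and $H$ is defined by its quadratic form. We call the species label $\sigma_j$ a spin. The wavefunction $\chi_\text{B}(\vec z,\bm\sigma)$ is symmetric under exchanges of the pairs $(z_j,\sigma_j)$, has $N_\alpha$ particles of species $\alpha$, and obeys
\begin{equation}\label{twist}
\chi_\text{B}|_{z_k=L}=\expup{\rmi\delta_{\sigma_k}}\chi_\text{B}|_{z_k=0}.
\end{equation}
In the thermodynamic limit $N/L\to D>0$ and $N_\alpha/N\to\nu_\alpha>0$. The twists $\delta_\alpha$ may depend on $N$.

The twists have little effect on the ground state energy $E_0$:
\begin{equation}\label{flux}
0\le E_0(\bm\delta)-E_0(\bm 0)\le\pi^2N/L^2 .
\end{equation}
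The left inequality follows on replacing $\chi_\text{B}$ by $|\chi_\text{B}|$. For the right one, reduce the twists to $[-\pi,\pi]$ and multiply a real periodic ground state by $\exp(\rmi\sum_k\delta_{\sigma_k}z_k/L)$.

We also need to compare boxes with Neumann and Dirichlet walls. For all $\ell,a>0$,
\begin{equation}\label{robinson}
E_\text{Dir}(N,\ell+4a)\le E_\text{Neu}(N,\ell)+N/a^2 .
\end{equation}
This is Robinson's reflection argument.\cite{robinson,ARS1} Dilate the Neumann state to length $\ell+2a$, which lowers its energy, and extend it evenly through both walls. Multiply it by $\prod_j\zeta(z_j)$, where $\zeta(z)=\sin[\pi(z+a)/4a]$ for $|z|\le a$, $\zeta=1$ in the interior, and $\zeta$ is mirrored at the other wall. Since $\zeta(z)^2+\zeta(-z)^2=1$ near the wall, the norm is unchanged and the kinetic energy grows by at most $N(\pi/4a)^2$. The contact energy does not grow, because $\zeta(z)^4+\zeta(-z)^4\le1$.

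The Dirichlet energy is subadditive when boxes are placed side by side. It therefore has a thermodynamic limit, and the limiting energy per particle is convex in the length per particle.\cite{ruelle} By $E_\text{Neu}\le E_0\le E_\text{Dir}$ and Eq.~\eqref{robinson}, the limit $\EE(\mat g)=\lim E_0/N$ exists and is the same for all these boundary conditions. It is concave and nondecreasing in the couplings. It is also locally Lipschitz, since a relative change $\epsilon$ of the couplings changes the quadratic form by at most a factor $1\pm\epsilon$.

For one species with coupling $g$ the limit is $\varepsilon(D,g)=D^2e(\gamma)$, where $\gamma=g/D$ and the Lieb-Liniger function $e(\gamma)$ is analytic and increasing for $\gamma>0$.\cite{LL} Being also concave, it has $e'>0$. We write
\begin{equation}
\varepsilon_0=\varepsilon(D,g),\qquad C=\partial_g\varepsilon(D,g)=De'(\gamma),
\end{equation}
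and call $C$ the contact.

A simple trial state bounds $\EE$ from above. Decompose the composition as $\bm\nu=\sum_kw_k\vec y_k$, where the $\vec y_k$ are probability vectors and the positive weights $w_k$ sum to one. Divide the ring into Dirichlet boxes of lengths $w_kL$. In box $k$ put a scalar wavefunction times the fully symmetric spin state of composition $\vec y_k$. Each pair in that box sees a mean coupling tending to $\vec y_k\cdot\mat g\vec y_k$. Optimizing the scalar wavefunctions and using concavity in the coupling gives
\begin{equation}\label{upper}
\EE(\mat g)\le\varepsilon\Bigl(D,\sum_kw_k\,\vec y_k\cdot\mat g\vec y_k\Bigr).
\end{equation}

Let $\mat J$ be the matrix with all entries equal to one. At $\mat g=g\mat J$ each spin component is a wavefunction for the same spin-independent Hamiltonian. Its energy is at least the periodic one-component ground state energy $E_\text{LL}$, so $\EE(g\mat J)\ge\varepsilon_0$. Now let $\mat g^0$ be any matrix with
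\begin{equation}\label{region}
g^0_{\alpha\alpha}=g,\qquad g^0_{\alpha\beta}\ge g .
\end{equation}
Monotonicity, together with Eq.~\eqref{upper} for pure boxes, shows that
\begin{equation}\label{flat}
\EE(\mat g^0)=\varepsilon_0 .
\end{equation}

Our main result for bosons describes how the energy leaves this plateau. For a real symmetric matrix $\mat V$ put $Q(\vec y)=\vec y\cdot\mat V\vec y$ and
\begin{equation}\label{Qstar}
Q_*=\min\sum_kw_kQ(\vec y_k).
\end{equation}
The minimum runs over the decompositions of $\bm\nu$ in which species $\alpha$ and $\beta$ share a box only if $g^0_{\alpha\beta}=g$. By Carath\'eodory's theorem $M+1$ boxes suffice, so the minimum is attained. For $\mat g^0=g\mat J$ there is no constraint, and $Q_*$ is the convex envelope of $Q$ at $\bm\nu$. We will prove that
\begin{equation}\label{main}
\lim_{t\downarrow0}\frac{\EE(\mat g^0+t\mat V)-\varepsilon_0}{t}=C\,Q_* .
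\end{equation}
Equation~\eqref{upper} already gives $\EE(\mat g^0+t\mat V)\le\varepsilon_0+tCQ_*$. The opposite bound does not follow from degenerate perturbation theory. The thermodynamic limit is taken first, so an extensive perturbation acts on a gapless ferromagnet.

{\em Local ferromagnetism---}
Take $N\ge3$ and label the particles in order around the ring. Let $\Omega$ be the region $x_1\le\dots\le x_N\le x_1+L$, with points that differ by $L(1,\dots,1)$ identified. Define the gaps $r_j=x_{j+1}-x_j$, with $x_{N+1}=x_1+L$, and the derivatives $\DD_j=\partial_{j+1}-\partial_j$, with cyclic indices. On the face $F_j=\{r_j=0\}$ we integrate over the common position of the pair and the other coordinates.

Extend $\chi_\text{B}$ by Eq.~\eqref{twist}, restrict it to $\Omega$, and normalize it there. This gives a spin-vector-valued function $\psi$, single valued up to an overall phase. For a spin operator $B$ write $\av B=\int_\Omega\psi^\dag B\psi$ and $\av B_j=\int_{F_j}\psi^\dag B\psi$. The energy is
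\begin{equation}
q_{\mat g}[\psi]=\int_\Omega|\nabla\psi|^2+\sum_{j=1}^N\av{g_{\sigma_j\sigma_{j+1}}}_j .
\end{equation}
Bose symmetry makes $\psi$ symmetric in spins $j$ and $j+1$ on $F_j$ for $j<N$.

Let $\Phi$ be the periodic one-component ground state at coupling $g$. It is strictly positive, and on $\Omega$ it is a finite sum of plane waves.\cite{LL,dorlas} It obeys $-\Delta\Phi=E_\text{LL}\Phi$ in $\Omega$ and $\DD_j\Phi=g\Phi$ on $F_j$. With $f=\psi/\Phi$, integration by parts gives the excess energy
\begin{equation}\label{excess}
X\equiv q_{g\mat J}[\psi]-E_\text{LL}=\int_\Omega\Phi^2|\nabla f|^2 .
\end{equation}

To use this identity we need a bound on $\Phi$ that is independent of $N$ and $L$. We claim that everywhere in $\Omega$
\begin{equation}\label{pointwise}
\DD_j\ln\Phi\le\phi(r_j),\qquad\phi(r)=\frac{2}{r+2/g}.
\end{equation}
Put $d_j=\DD_j\ln\Phi$, $u_j=\phi(r_j)-d_j$, and $\mathcal L=\Delta+2\nabla\ln\Phi\cdot\nabla$. Differentiating $\Delta\ln\Phi+|\nabla\ln\Phi|^2=-E_\text{LL}$ gives $\mathcal Ld_j=0$. Also $\mathcal L\phi(r_j)=2\phi''+2d_j\phi'$ and $\phi'=-\phi^2/2$. Hence
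\begin{equation}\label{bulk}
\mathcal Lu_j=\phi(r_j)^2u_j .
\end{equation}
On $F_k$ we have $d_k=g$ and $u_k=0$, so tangential derivatives of $d_k$ vanish. Moreover $\DD_kd_j=\DD_jd_k$. If $j\ne k,k\pm1$, then $\DD_j$ is tangent to $F_k$, and $\DD_ku_j=0$ there. If $j=k\pm1$, then $\DD_j+\DD_k/2$ is tangent to $F_k$, so $\DD_kd_j=-\DD_kd_k/2$. Using $\DD_kr_k=2$, $\DD_kr_j=-1$, and the convexity of $\phi$, we find on $F_k$
\begin{equation}\label{face}
\DD_ku_j=\phi'(0)-\phi'(r_j)-\tfrac12\DD_ku_k\le-\tfrac12\DD_ku_k .
\end{equation}

We now integrate the negative part $(u_j)_-=\max(-u_j,0)$, as in Kato's inequality. Let $S(u)$ be smooth and nondecreasing, with $-1\le S\le0$ and $S=0$ for $u\ge0$. By Eq.~\eqref{bulk},
\[
\nabla\cdot\bigl[\Phi^2S(u_j)\nabla u_j\bigr]\ge\Phi^2\phi(r_j)^2S(u_j)u_j .
\]
Integrate over $\{r_j\ge\tau\}$ and let $S$ tend to $-1$ for $u<0$. With $I_k=\int_{F_k}\Phi^2(\DD_ku_k)_-$, Eq.~\eqref{face} gives
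\begin{multline}
\int_{r_j\ge\tau}\Phi^2\phi(r_j)^2(u_j)_-\\
\le\int_{r_j=\tau,\,u_j<0}\Phi^2\DD_ju_j+\tfrac12(I_{j-1}+I_{j+1}).
\end{multline}
On $r_j=\tau$ we have $u_j=\tau\DD_ju_j/2+O(\tau^2)$. By dominated convergence, the first term on the right tends to $-I_j$ as $\tau\to0$. The right sides then sum to zero over $j$. Every $(u_j)_-$ therefore vanishes, which proves Eq.~\eqref{pointwise}.

Each point of $\Omega$ is reached from $F_j$ by separating particles $j$ and $j+1$ at fixed midpoint, along a segment inside $\Omega$. On this segment $\partial_r=\DD_j/2$, and Eq.~\eqref{pointwise} says that $\Phi/(r+2/g)$ is nonincreasing. Thus $\Phi(r)\le(1+gR/2)\Phi(r')$ for $r'\le r\le R$. For any orthogonal spin projector $B$ and $r\le R$,
\[
|Bf(r)|^2\le2|Bf(0)|^2+2R\int_0^r|\partial_{r'}f|^2\,\rmd r' .
\]
Multiply by $\Phi(r)^2$, and integrate over $r\le R$ and over $F_j$. Then sum over $j$, using $\sum_j|\DD_jf|^2\le4|\nabla f|^2$ and the fact that at most $L/R$ gaps exceed $R$. For any projectors $B_j$ and any $R>0$ we obtain
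\begin{equation}\label{poincare}
\sum_j\av{B_j}\le\frac LR+2R\Bigl(1+\frac{gR}2\Bigr)^2\Bigl[\sum_j\av{B_j}_j+RX\Bigr].
\end{equation}

This has two consequences. First, let $B_j$ project on states antisymmetric in spins $j$ and $j+1$ for $j<N$, with $B_N=0$. The face terms vanish. The density of antisymmetric bonds therefore tends to zero with $X/N$, uniformly in the system size.

Second, let $\psi$ be a ground state for a matrix $\mat g^0$ of the form \eqref{region}. By Eq.~\eqref{flat},
\[
X+\sum_j\av{g^0_{\sigma_j\sigma_{j+1}}-g}_j=E_0-E_\text{LL}=o(N),
\]
and every term on the left is nonnegative. Let $B_j$ project on $g^0_{\sigma_j\sigma_{j+1}}>g$. The bracket in Eq.~\eqref{poincare} is $o(N)$ for each $R$. Hence only $o(N)$ neighboring pairs belong to species with $g^0_{\alpha\beta}>g$. Such species are demixed.

{\em Boundary of the demixed phase---}
We now prove the lower bound in Eq.~\eqref{main}, starting with $\mat g^0=g\mat J$. By scaling we may assume $|V_{\alpha\beta}|\le1$. Write $q_t$ and $\EE_t$ for the form and the limiting energy at $g\mat J+t\mat V$, and put $V_j=V_{\sigma_j\sigma_{j+1}}$. The convex envelope will arise from a block decomposition, as in the Lebowitz-Penrose theory.\cite{LP} Our blocks are defined by particle labels.

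Fix $n\ge3$ and form $K=\lfloor N/n\rfloor$ blocks of $n$ consecutive particles. Let $\vec y_b$ be the composition operator of block $b$, and let $\Pi_b$ symmetrize its spins. These operators all commute and do not depend on position. For a bond inside the block, $\Pi_bV_j\Pi_b$ is $\Pi_b$ times the mean of $\mat V$ over two spins drawn without replacement. This mean differs from $Q(\vec y_b)$ by at most $2/n$. Since $\|V_j-Q(\vec y_b)\|\le2$, the Cauchy-Schwarz inequality gives, for $0<\eta\le1$,
\begin{equation}\label{block}
\pm[V_j-Q(\vec y_b)]\le\frac2n+\eta+\Lambda(1-\Pi_b),
\end{equation}
where $\Lambda=2+4/\eta$. In particular,
\begin{equation}
V_j\ge v_b\equiv Q(\vec y_b)-\frac2n-\eta-\Lambda(1-\Pi_b),
\end{equation}
and $\|v_b\|\le\Lambda+3$.

Next we bound the energy of one block. Let $P=D^2\partial_D\varepsilon(D,g)>0$ be the pressure, and define
\begin{equation}
\mu(h)=\min_{\rho>0}\,[\varepsilon(\rho,h)+P/\rho]
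\end{equation}
for $g/2\le h\le3g/2$. The minimizers lie in a compact range of $\rho$. As a function of $1/\rho$, $\varepsilon$ is convex, analytic, and not linear, so it is strictly convex. The minimizer at $h=g$ is therefore unique and equal to $D$. It follows that $\mu(g)=\varepsilon_0+P/D$ and $\mu'(g)=C$. Subadditivity gives $E_\text{Dir}(m,\ell)\ge m\,\varepsilon(m/\ell,h)$ for $m$ spinless particles with coupling $h$. Equation~\eqref{robinson} with $a=m^{1/3}$ then yields, for every $\ell$,
\begin{equation}\label{box}
E_\text{Neu}(m,\ell)+P\ell\ge m\mu(h)-(1+4P)m^{1/3}.
\end{equation}

Choose $s>0$ with $s(\Lambda+3)\le g/2$. Regard the last particle of each block, and any particles left over, as fixed walls. In $q_s$, drop their kinetic energy and all contact terms involving them. These terms are nonnegative. The other $n-1$ particles of block $b$ now move between $x_{(b-1)n}$ and $x_{bn}$, where $x_0=x_N-L$. The lengths of these intervals add up to at most $L$.

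Replace $V_j$ by $v_b$ on the remaining bonds, and expand $\psi$ in a common eigenbasis of the $v_b$. In each component, block $b$ is a spinless Neumann gas with coupling $g+sv_b$. Equation~\eqref{box} gives
\begin{multline}
q_s[\psi]\ge(n-1)\sum_b\av{\mu(g+sv_b)}\\-K(1+4P)n^{1/3}-PL .
\end{multline}
For $|v|\le\Lambda+3$ we have $\mu(g+sv)\ge\mu(g)+s(Cv-\omega)$, where $\omega\to0$ as $s\to0$ at fixed $\eta$. Define
\[
\bar Q=\frac1K\sum_b\av{Q(\vec y_b)},\qquad\bar p=\frac1K\sum_b\av{1-\Pi_b},
\]
and $A=\mu(3g/2)+1+4P$. Then, as $N\to\infty$,
\begin{multline}\label{ats}
\frac{q_s[\psi]}N\ge\varepsilon_0+sC\Bigl(\bar Q-\Lambda\bar p-\frac2n-\eta\Bigr)\\-s\omega-An^{-2/3}-o(1).
\end{multline}

The cost $An^{-2/3}$ of the walls would overwhelm a very small perturbation. We avoid this by placing walls in only part of the Hamiltonian. For $0<t\le s$,
\[
q_t=(1-t/s)\,q_0+(t/s)\,q_s ,
\]
and $q_0\ge E_\text{LL}$. Taking $\psi$ to be a ground state of $q_t$, we obtain
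\begin{multline}\label{lower}
\frac{\EE_t-\varepsilon_0}t\ge C\limsup_{N\to\infty}(\bar Q-\Lambda\bar p)\\-C\Bigl(\frac2n+\eta\Bigr)-\omega-\frac{A}{sn^{2/3}} .
\end{multline}

It remains to control $\bar p$ and $\bar Q$. Since $(1-t/g)q_0\le q_t\le(1+t/g)q_0$, this ground state has $\limsup X/N\le2t\varepsilon_0/(g-t)$. A spin state with no antisymmetric component on any bond of a block is fully symmetric. Hence $1-\Pi_b$ is at most a constant, depending only on $n$ and $M$, times the sum of the antisymmetric bond projectors in the block. Equation~\eqref{poincare} now shows that
\[
\lim_{t\downarrow0}\limsup_{N\to\infty}\bar p=0
\]
at fixed $n$. The mean of $\av{\vec y_b}$ over blocks tends to $\bm\nu$, and the convex envelope of $Q$ is continuous there. Jensen's inequality thus gives $\liminf_N\bar Q\ge Q_*$. In Eq.~\eqref{lower} we take, in this order, $t\to0$, $n\to\infty$, $s\to0$, and $\eta\to0$. This proves Eq.~\eqref{main} for $\mat g^0=g\mat J$.

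The same argument determines a spin correlation. The left side of Eq.~\eqref{lower} is at most $CQ_*$, so $\bar Q\to Q_*$ in the same sequence of limits. By Eq.~\eqref{block}, $N^{-1}\sum_j\av{V_j}$ differs from $\bar Q$ by at most $4/n+\eta+\Lambda\bar p+o(1)$. For any choice of ground states of $q_t$, therefore,
\begin{equation}\label{corr}
\lim_{t\downarrow0}\limsup_{N\to\infty}\Bigl|\frac1N\sum_j\av{V_j}-Q_*\Bigr|=0 .
\end{equation}

For a general $\mat g^0$, let $U_{\alpha\beta}=1$ if $g^0_{\alpha\beta}>g$ and $U_{\alpha\beta}=0$ otherwise. For each $\lambda>0$ and all small $t$, the entries of $\mat g^0+t\mat V$ are at least those of $g\mat J+t(\mat V+\lambda\mat U)$. The lower limit in Eq.~\eqref{main} is thus at least $C$ times the unconstrained minimum of
\[
\sum_kw_k\bigl[Q(\vec y_k)+\lambda\,\vec y_k\cdot\mat U\vec y_k\bigr].
\]
As $\lambda\to\infty$, the minimizing decompositions have a limit point with $\sum_kw_k\vec y_k\cdot\mat U\vec y_k=0$. This is the constraint in Eq.~\eqref{Qstar}, and the proof of Eq.~\eqref{main} is complete.

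{\em Anyons---}
The fields of Ref.~\onlinecite{SPK} obey
\begin{equation}
\Psi_\alpha(x)\Psi_\beta(y)=\expup{2\pi\rmi\kappa_{\alpha\beta}\sgn(x-y)}\Psi_\beta(y)\Psi_\alpha(x),
\end{equation}
with $\bm\kappa$ real and symmetric and $\sgn0=0$. Only $\kappa_{\alpha\beta}$ modulo one matters here, and we choose $|\kappa_{\alpha\beta}|\le1/2$. The particles interact through $2c\sum_{j<k}\delta(z_j-z_k)$ with $c>0$. Their wavefunction has the form
\begin{equation}\label{anyonwf}
\chi=\chi_\text{B}\,\expup{-\pi\rmi\sum_{j<k}\kappa_{\sigma_j\sigma_k}\sgn(z_j-z_k)} .
\end{equation}
We impose periodicity in $z_1$, which fixes the conditions in the other coordinates by exchange symmetry.\cite{PKA,SPK} This gives Eq.~\eqref{twist} with
\begin{equation}
\delta_\alpha=2\pi\Bigl(\sum_\beta\kappa_{\alpha\beta}N_\beta-\kappa_{\alpha\alpha}\Bigr).
\end{equation}

At finite $c$ the model needs a contact prescription, because $\chi$ is discontinuous. The usual one for a single species\cite{kundu,BGO,PKA} equates the jump of $(\partial_{z_j}-\partial_{z_k})\chi$ to $2c\chi$, evaluated with $\sgn0=0$. By Eq.~\eqref{anyonwf} this reads
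\[
\cos(\pi\kappa)\,(\partial_{z_j}-\partial_{z_k})\chi_\text{B}=c\chi_\text{B}
\]
at $z_j=z_k+0$. For unlike species we apply the same condition, with $\kappa_{\alpha\beta}$, to the part of $\chi_\text{B}$ that is even in $z_j-z_k$. The odd part vanishes at contact and does not scatter. This defines our finite-coupling model as Eq.~\eqref{ham} with
\begin{equation}\label{G}
g_{\alpha\beta}=G(\kappa_{\alpha\beta}),\qquad G(\kappa)=\frac c{\cos\pi\kappa},
\end{equation}
for $|\kappa_{\alpha\beta}|<1/2$. The location of the transition below uses only that $G$ is even and strictly increasing in $|\kappa|$. Its first-order character uses $G'>0$ at the transition. Both results therefore hold for any other prescription with these properties.

The impenetrable limit needs no such prescription. We solve it by separating charge from spin, as is done for strongly repulsive mixtures on a ring.\cite{OS,IP,patu,necklace} In the sector $0\le x_1\le\dots\le x_N\le L$, the function $\psi$ vanishes whenever two coordinates coincide. The only condition that couples spin components is
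\begin{equation}
T\psi(x_2,\dots,x_N,L)=\psi(0,x_2,\dots,x_N),
\end{equation}
where $(T\xi)_{\sigma_1\dots\sigma_N}=\expup{-\rmi\delta_{\sigma_1}}\xi_{\sigma_2\dots\sigma_N\sigma_1}$.

The operator $T$ is unitary. Along an eigenvector with $T\xi=\expup{-\rmi\theta}\xi$, the problem is that of free spinless fermions with $\expup{\rmi\lambda L}=(-1)^{N-1}\expup{\rmi\theta}$. A complete set of eigenfunctions is therefore
\begin{equation}\label{spectrum}
\psi=\xi\det\expup{\rmi\lambda_jx_k},\qquad\lambda_j=\frac{2\pi m_j+\theta}L,
\end{equation}
with distinct $m_j\in\mathbb Z+(N-1)/2$ and energy $\sum_j\lambda_j^2$.

To find $\theta$, group the spin words into orbits under cyclic shifts. Put
\begin{equation}\label{Theta}
\Theta=\sum_\alpha N_\alpha\delta_\alpha=4\pi\sum_{j<k}\kappa_{\sigma_j\sigma_k}.
\end{equation}
On an orbit of length $p$, which divides $N$, $T$ is a weighted cyclic shift with $T^p=\expup{-\rmi p\Theta/N}$. Each of the values
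\begin{equation}
\theta=\Theta/N+2\pi l/p,\qquad l=0,\dots,p-1,
\end{equation}
occurs once on that orbit. At fixed $\theta$ the lowest state has consecutive $m_j$, and its energy is $[\pi^2N(N^2-1)/3+N\dist(\theta,2\pi\mathbb Z)^2]/L^2$. If at least two species are present, the word sorted by species has $p=N$, and its orbit supplies every allowed $\theta$. Thus
\begin{equation}\label{TG}
E_0=\frac{\pi^2N(N^2-1)}{3L^2}+\frac{\dist(\Theta,2\pi\mathbb Z)^2}{NL^2}.
\end{equation}

There is one Dirac sea for every $\bm\kappa$, and the statistics changes the total energy by at most $\pi^2/NL^2$. It enters only through $\Theta$, the exchange phase of the composite of all $N$ anyons minus the self-exchange phases of its constituents. The cusps at $\Theta\in\pi+2\pi\mathbb Z$ are finite-size level crossings.

The two-sea states of Ref.~\onlinecite{SPK} assign different shifts $\delta_\alpha$ to different momenta in one Slater determinant. In a determinant, however, each coordinate carries every momentum, so these states violate the boundary conditions. For the example $N_1=2$, $N_2=4$ treated there, the two-sea formula gives at most $28\pi^2/L^2$. Equation~\eqref{TG} gives at least $70\pi^2/L^2$. By Eq.~\eqref{flux}, twists cannot produce an extensive change at finite coupling either.

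{\em Quantum phase transition---}
Statistics does act on the bulk through Eq.~\eqref{G}. Let all species have self-statistics $|\kappa_{\alpha\alpha}|=\kappa<1/2$. Put $g=G(\kappa)$, so that $\gamma=c/(D\cos\pi\kappa)$. We examine some special cases before the general one.

First, take two species with $\kappa>0$ and vary $\kappa_{12}\ge0$. For $\kappa_{12}\ge\kappa$, Eq.~\eqref{flat} shows that $\EE=\varepsilon_0$ exactly. For $\kappa_{12}<\kappa$, Eq.~\eqref{upper} with a single box gives
\begin{equation}
\EE\le\varepsilon\bigl(D,\,g-2\nu_1\nu_2[g-G(\kappa_{12})]\bigr)<\varepsilon_0 .
\end{equation}
The two phases thus differ in energy by an extensive amount. Now apply Eq.~\eqref{main} with $V_{12}=-1$ and $V_{11}=V_{22}=0$. The function $Q=-2y_1y_2$ is convex for $y_1+y_2=1$, so $Q_*=-2\nu_1\nu_2$. The one-sided slopes at the transition are
\begin{equation}\label{jump}
\begin{split}
\frac{\partial\EE}{\partial\kappa_{12}}\bigg|_{\kappa^-}&=2\pi\nu_1\nu_2D^2\,\gamma e'(\gamma)\tan\pi\kappa,\\
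\frac{\partial\EE}{\partial\kappa_{12}}\bigg|_{\kappa^+}&=0 .
\end{split}
\end{equation}
The QPT at $\kappa_{12}=\kappa$ is therefore of first order for every $0<c<\infty$.

An order parameter is the expected fraction $W$ of neighboring pairs that belong to different species. Equation~\eqref{corr} and the second consequence of Eq.~\eqref{poincare} give, with the thermodynamic limit taken first,
\begin{equation}\label{order}
\lim_{\kappa_{12}\uparrow\kappa}W=2\nu_1\nu_2,\qquad W=0\ \text{ for }\kappa_{12}>\kappa .
\end{equation}
It jumps from the value for a random mixture to zero, whatever the coupling. At strong coupling $e(\gamma)\simeq(\pi^2/3)(1-4/\gamma)$, and the jump \eqref{jump} becomes $(8\pi^3/3)\nu_1\nu_2D^3\sin(\pi\kappa)/c$. It vanishes as $c\to\infty$, in agreement with Eq.~\eqref{TG}.

Second, take two Bose gases, $\kappa=0$, with mutual statistics $\kappa_{12}$. Any $\kappa_{12}\ne0$ gives $g_{12}>g$ and demixes them. Third, the particle-antiparticle mixture $\kappa_{11}=\kappa_{22}=-\kappa_{12}$ considered in Ref.~\onlinecite{SPK} lies exactly on the phase boundary.

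Next, allow unequal self-statistics close to a common value $0<\kappa<1/2$, writing $\kappa_{\alpha\beta}=\kappa+tk_{\alpha\beta}$ for two species. For $y_1+y_2=1$ a quadratic form is either convex or concave. Its convex envelope is then the form itself or the chord through its end points. Equation~\eqref{main} gives
\begin{multline}\label{cone}
\EE=\varepsilon_0+tCG'(\kappa)\bigl[\nu_1k_{11}+\nu_2k_{22}\\
-\nu_1\nu_2\max(k_{11}+k_{22}-2k_{12},0)\bigr]+o(t).
\end{multline}
The first-order term has a kink on the plane $2k_{12}=k_{11}+k_{22}$, independently of the coupling, density, and composition.

Finally, consider $M$ species with $|\kappa_{\alpha\alpha}|=\kappa>0$. If some pair has $|\kappa_{\alpha\beta}|<\kappa$, put that pair in one box and keep the other species pure. The coupling in Eq.~\eqref{upper} is then less than $g$. Together with Eq.~\eqref{flat}, this shows that
\begin{equation}\label{diagram}
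\EE=\varepsilon_0\iff|\kappa_{\alpha\beta}|\ge\kappa\ \text{ for all }\alpha\ne\beta .
\end{equation}
In the interior of this region all species are demixed. On a face where only the pair $\alpha,\beta$ has $|\kappa_{\alpha\beta}|=\kappa$, only that pair may share a box in Eq.~\eqref{Qstar}. The boxes containing it have total weight $\nu_\alpha+\nu_\beta$, and by convexity a single mixed box is optimal. The slope of $\EE$ with respect to $|\kappa_{\alpha\beta}|$ therefore drops across the face by
\begin{equation}\label{jumpM}
2\pi\,\frac{\nu_\alpha\nu_\beta}{\nu_\alpha+\nu_\beta}\,D^2\,\gamma e'(\gamma)\tan\pi\kappa .
\end{equation}
Every face is a first-order transition. Where several faces meet, Eqs.~\eqref{Qstar} and \eqref{main} give the slope in every direction.

{\em Concluding remarks---}
Statistics enters the multicomponent anyon gas through boundary twists and through the contact couplings. The twists never change the bulk energy. At infinite repulsion only the twists remain, and the ground state is a single Dirac sea. At finite repulsion the couplings drive a first-order demixing transition. For equal self-statistics its location is Eq.~\eqref{diagram}, and its discontinuities are Eqs.~\eqref{jump}, \eqref{order}, and \eqref{jumpM}. Integrability is not needed away from the equal-coupling point, and only one-component Lieb-Liniger data appear in the answers.

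Our results have two limitations. The anyonic transition requires a contact prescription in which the coupling depends on the statistics, as in Eq.~\eqref{G}. With a constant $G$ the bulk energy would not depend on $\bm\kappa$ at all. Also, for self-statistics of unequal magnitude we have proved only the expansion \eqref{main}, of which Eq.~\eqref{cone} is a special case. Whether the kink extends to an exact transition surface at a finite distance from the equal-statistics locus remains open. Equations~\eqref{main}, \eqref{poincare}, and \eqref{corr} make no reference to anyons and apply directly to one-dimensional Bose mixtures of equal masses.

\end{document}
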